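# Walks in the quarter plane with arbitrary jumps: an algorithm for the rational solutions of the kernel equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walks in the quarter plane lead to equations $a\,f(x)+b\,g(y)=c$ on an algebraic curve $K(x,y)=0$. We prove that the rational solutions of such an equation can be computed, whatever the genus of the curve. In particular, the existence of decoupling functions is decidable for arbitrary steps, a question which was open when the group of the walk is infinite. The main tool is an expansion theorem. Unless an algebraic correspondence has finite orbits or comes from a one-dimensional algebraic group, every finite set of $N$ points has at least $N^{1-o(1)}$ points with a neighbor outside the set.

*Keywords:* algebraic correspondence, decoupling function, group of the walk, height, isoperimetric inequality, quarter plane.

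## 1. Introduction and main results

The generating function of a walk in the quarter plane is usually studied by restricting a functional equation to the curve on which a polynomial $K$, the *kernel*, vanishes. One then meets equations of the form

$$a(x,y)\,f(x)+b(x,y)\,g(y)=c(x,y)\qquad\text{on } K(x,y)=0, \tag{1.1}$$

where $a,b,c$ are given and $f,g$ are unknown. This paper is about their rational solutions. Here are two reasons to look for them.

**Example 1.1.** Consider an irreducible Markov chain on $\mathbb Z_+^2$ with bounded jumps, none of which decreases a coordinate by more than $1$. Suppose that the jumps have generating function $S$ in the interior, $S_1$ and $S_2$ on the horizontal and vertical half-axes, and $S_0$ at the origin. Put

$$K=xy(S-1),\quad a=xy(S-S_1),\quad b=xy(S-S_2),\quad c=xy(S+S_0-S_1-S_2).$$

A summable measure with generating function $Q$ is invariant if and only if

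$$K\,Q(x,y)=a\,Q(x,0)+b\,Q(0,y)-c\,Q(0,0). \tag{1.2}$$

So a stationary law with a rational generating function, such as a product form or a finite sum of geometric terms, gives a rational solution of (1.1).

**Example 1.2.** For the enumeration of walks with step polynomial $S$, the kernel is the numerator of $1-tS(x,y)$. The rational solutions of $f(x)=g(y)$ are called *invariants*, and those of $f(x)+g(y)=xy$ are called *decoupling functions*. For the non-singular models with small steps and an infinite group, decoupling functions exist exactly when the counting series is differentially algebraic [5, 13, 20]. They also enter the algebraicity proofs for large steps in [6].

Throughout, $k_0$ is an explicitly given finitely generated field of characteristic $0$, such as $\mathbb Q$ or $\mathbb Q(t)$, and $k$ is its algebraic closure. The kernel $K\in k_0[x,y]$ is irreducible over $k$ and involves both variables. We write $\mathscr K$ for the smooth projective model of its zero set, and we take $a,b,c\in k(\mathscr K)$ with $ab\neq0$.

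By a *correspondence* we mean a reduced symmetric curve $T\subset\mathbb P^1\times\mathbb P^1$, defined over $k_0$, which contains the diagonal and no horizontal or vertical line. Its equation $T(x,x')=0$ has the same degree $D$ in both variables. Two points are *neighbors*, written $p\sim p'$, if $(p,p')\in T$. The kernel defines the correspondence

$$T=\{(x(z),x(z')):\ z,z'\in\mathscr K,\ y(z)=y(z')\}. \tag{1.3}$$

**Definition 1.3.** The *orbit* $\Omega$ is the connected component of $x$ in $\overline{k(x)}$ for the relation $\sim$. It is a $D$-regular graph with a loop at each vertex. The *group* $W$ consists of the $k$-automorphisms of the field $L=k(\Omega)$ which preserve $\Omega$.

These are the versions in the variable $x$ of the orbit of [7] and the group of [6]. For small steps, $\Omega$ is finite exactly when the classical group of [15, 16] is finite.

### 1.1 Overview of earlier work

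For small steps, $\mathscr K$ has genus $0$ or $1$, and (1.1) is a difference equation on a one-dimensional algebraic group. Fayolle and Raschel [16] found the order of the group of the walk in genus $0$. For genus $1$, see [12, 14, 15, 20]. Rational solutions are studied in [15, Chapter 4] for finite groups, and decoupling is studied in [13, 20] for infinite groups.

For larger steps this uniformization is lost. Bonnet and Hardouin [6] and Buchacher [9] compute decoupling functions when $\Omega$ is finite. Invariants are considered in [6, 8, 10, 22]. The general equation $f(x)-g(y)=c$ is Problem 1 of [9]. For infinite $\Omega$, that paper proposes a conjectural semi-algorithm.

The difficulty is the following. For $P\subset\mathbb P^1(k)$, put

$$\partial P=\{p\in P:\ p\text{ has a neighbor outside }P\}.$$

The poles of a solution $f$ form a finite set whose boundary lies in a known finite set. One can follow the poles from neighbor to neighbor, as in Abramov's algorithm [1]. But if this process has not stopped after many steps, nothing says that it will not stop later. What is needed is an isoperimetric inequality which holds on every orbit, and not only on the generic one. In this direction, Bellaïche [4] proved that if $\Omega$ is infinite, then only finitely many finite sets have empty boundary.

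### 1.2 An expansion theorem and an algorithm

We first describe the correspondences which behave like those of small steps. Let $\mathbb G$ be the additive group, the multiplicative group or an elliptic curve. We write it additively and denote its smooth completion by $\overline{\mathbb G}$. An *affine map* is a map $z\mapsto\rho(z)+z_0$ whose *linear part* $\rho$ is a group automorphism of finite order.

**Definition 1.4.** An *affine model* of $T$ consists of such a group $\mathbb G$, a finite set $\mathcal A=\mathcal A^{-1}$ of affine maps, and non-constant rational functions $\varphi$ on $\mathbb P^1$ and $\psi$ on $\overline{\mathbb G}$, such that

$$\varphi(p)=\psi(z)\quad\Longrightarrow\quad\{\varphi(p'):p'\sim p\}=\{\psi(\gamma z):\gamma\in\mathcal A\}. \tag{1.4}$$

Its *complexity* is the largest of $\deg\varphi$, $\deg\psi$, $|\mathcal A|$ and the orders of the linear parts.

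**Theorem 1.5.**

**(I)** *Let $T$ be a correspondence with an infinite orbit and no affine model. For every $\eta>0$, all sufficiently large finite sets $P\subset\mathbb P^1(k)$ satisfy*

$$|\partial P|\geq|P|^{1-\eta}.$$

**(II)** *There is an algorithm which, given $K,a,b,c$, decides whether (1.1) has a solution in $k(x)\times k(y)$ and computes all such solutions.*

The solutions, if any, form an affine space of dimension at most $1$ over $k(x)\cap k(y)$, and the algorithm returns this space. The case $a=1$, $b=-1$ solves Problem 1 of [9]. The algorithm contains one absolute integer, taken from a theorem of Tessera and Tointon [23], whose value we do not determine.

**Corollary 1.6.** *In Example 1.1, assume that the transition probabilities are algebraic, and that $K$ is irreducible, involves both variables and divides neither $a$ nor $b$. Then one can decide whether the chain has a stationary law with a rational generating function, and compute it if so.*

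The idea of Part (I) is the following. A large set with a small boundary carries many closed walks. Its points are crowded in the complex plane, so the holomorphic maps defined by many of these walks have many fixed points and are extremely close to the identity. The product formula turns this closeness into exact tangency of high order, which contradicts Bézout's theorem.

Several ingredients come from elsewhere. Hallouin and Perret [19] counted closed walks by intersecting with the diagonal. The principle that algebraic transformations cannot be too close to the identity is used for matrix groups in [17]. Reducing (1.1) to bounds on the poles and their orders is the strategy of [1, 9].

## 2. Proof of Part (I) of Theorem 1.5

Section 2.2 treats orbits of slow growth, in the effective form required by Part (II). Sections 2.3 and 2.4 contain the main estimate and do not depend on Section 2.2. The facts needed about graphs are in the appendix.

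### 2.1 Basic properties of the orbit

Let $V(n)$ be the size of a ball of radius $n$ in $\Omega$. Let $q_\ell$ be the probability that the simple random walk on $\Omega$ is at its starting point at time $\ell$.

Let $\Sigma$ be the finite set formed by $0$, $\infty$ and the points $p$ for which $T(p,\cdot)$ has fewer than $D$ distinct roots or shares a root with $\partial_xT(p,\cdot)$.

Every $\omega\in\Omega$ is transcendental over $k$. So $x\mapsto\omega$ extends to an automorphism of $\overline{k(x)}$, which preserves $\Omega$. Hence $W$ acts transitively on the graph $\Omega$, and the stabilizer $W_\omega$ is the compact group $\mathrm{Gal}(L/k(\omega))$. The set $\mathcal S=\{\gamma\in W:\gamma x\sim x\}$ is symmetric and generates $W$. Moreover

$$[W_x:W_x\cap\gamma W_x\gamma^{-1}]\leq D\qquad(\gamma\in\mathcal S). \tag{2.1}$$

A place $v:L\to k\cup\{\infty\}$ over $k$ gives each vertex $\omega$ a *center* $v(\omega)$. Let $Z_v\subset W$ be the stabilizer of $v$.

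**Lemma 2.1.** *Two vertices have the same center if and only if they lie in the same $Z_v$-orbit. If an element of $Z_v$ fixes $\omega$ and moves one of its neighbors, then $v(\omega)\in\Sigma$.*

*Proof.* The group $Z_v$ preserves centers. If $\omega$ and $\gamma\omega$ have the same center, then $v$ and $v\circ\gamma$ agree on $k(\omega)$. They are therefore conjugate under $W_\omega$, which gives the first claim. If $v(\omega)\notin\Sigma$, the neighbors of $\omega$ have distinct centers, which gives the second. ∎

### 2.2 Slow growth and affine models

Let $n_0(A)$ be the constant of Theorem A.1.

**Proposition 2.2.** *One can compute from $T$ an integer $B$ with the following property. Suppose that $|\Omega|>B$, and that $V(n)\leq n^A$ for some $A$ and some $n\geq n_0(A)$. Then $T$ has an affine model of complexity at most $B$.*

*Proof.* We first find computable integers $m_0\geq6$ and $\beta$, and a compact normal subgroup $H\subset W$, such that:

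- the orbits of $H$ on $\Omega$ have at most $\beta$ elements;
- $L^H=k(\mathbb G)$ for some group $\mathbb G$ as above;
- $W$ acts on $\mathbb G$ by affine maps whose linear parts form a group of order at most $m_0$.

*Step 1: a first quotient when $\Omega$ is infinite.* Let $H_0$ be the kernel of the action of $W$ on the blocks given by Theorem A.1. It is compact, open and normal, so $W$ is unimodular. It has finite index in the stabilizer of the block of $x$, whose fixed field has finite index in $k(x)$. Hence $L^{H_0}$ is the function field of a curve. The infinite group $W/H_0$ acts faithfully on it, because a block is determined by its symmetric functions.

The curve therefore has genus at most $1$. In genus $0$, the identity component of the Zariski closure of $W/H_0$ in $\mathrm{PGL}_2$ is nilpotent and non-trivial, so it is a torus or a unipotent group. In every case $L^{H_0}=k(\mathbb G_0)$, and $W$ acts on $\mathbb G_0$ by affine maps.

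The group of linear parts has order at most $6$, unless $\mathbb G_0$ is the additive group. In that case the image of $W_x$ is cyclic, of order $e$ say, and we choose the coordinate $z$ so that it fixes $0$. Some element of $\mathcal S$ moves $0$, so (2.1) gives $e\leq D$. Write $(dz)^e=R(x)(dx)^e$ with $R\in k(x)$. On each component of $T$, the function $R(x')(dx'/dx)^e/R(x)$ is a constant root of unity. These constants are the $e$-th powers of the linear parts of the elements of $\mathcal S$.

If $\widetilde R$ is a conjugate of $R$ over $k_0$, then a power of $\widetilde R/R$ takes one value on the infinite set $\Omega$, so $\widetilde R/R$ is constant. Thus $\mathrm{Gal}(k/k_0)$ permutes these roots of unity. There are at most $D$ of them, so they have degree at most $D$ over $k_0$. This gives a bound $m_0\geq6$ computable from $D$ and $k_0$.

Put $\kappa=m_0|\Sigma|$. Take $n_\kappa$, $\beta=4Dn_\kappa^2$ and the notion of a *thin* element from Lemma A.3.

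*Step 2: small blocks when $\Omega$ is infinite.* Let $v$ be a place above a point $z_0\in\mathbb G_0$, and let $\tau$ be a topological generator of the inertia group $Z_v\cap H_0$.

A block generates a finite extension of $k(\mathbb G_0)$, which has finitely many branch points. Since $z_0$ has a finite stabilizer in $W/H_0$, it is a branch point for only finitely many blocks. So $\tau$ moves only finitely many vertices. Also, $Z_v\cap H_0$ is normal of index at most $m_0$ in $Z_v$. The fixed set of $\tau$ is therefore a union of $Z_v$-orbits of size at most $m_0$. By Lemma 2.1, $\tau$ is thin.

The closed normal subgroup $H_1$ generated by these inertia groups thus has orbits of size at most $\beta$. Let $H$ be the subgroup of $H_0$ preserving each $H_1$-orbit. Then $H_0/H$ has finite exponent. It is also a quotient of the étale fundamental group of $\mathbb G_0$, which is $\widehat{\mathbb Z}^r$ with $r\leq2$. Hence it is finite, and $L^H$ is the function field of a finite unramified cover $\mathbb G$ of $\mathbb G_0$. This cover is a group of the same type, and is trivial in the additive case. So $H$ has the required properties.

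*Step 3: the case where $\Omega$ is finite.* Let $H$ be generated by the thin elements. The inclusion $L^W\subset k(x)$ defines a map $\mathbb P^1\to\mathbb P^1$ of degree $|\Omega|$. For each point $w$ of the target, choose a place $v$ above it and a generator $\sigma_w$ of the cyclic group $Z_v$. The cycles of $\sigma_w$ correspond to the points above $w$. Let $\nu_w$ be the order of $\sigma_w$ modulo $H$, and put $\nu'_w=\min(\nu_w,7)$.

For $1\leq i<\nu'_w$, the element $\sigma_w^i$ is not thin. By Lemma 2.1, at most $6|\Sigma|\leq\kappa$ of its fixed vertices have a moved neighbor. So it fixes at most $n_\kappa$ vertices, and none if no point of $\Sigma$ lies above $w$. The Riemann–Hurwitz formula gives

$$\sum_w\Big(1-\frac1{\nu'_w}\Big)\leq2+\frac{6n_\kappa|\Sigma|}{|\Omega|}.$$

A sum of this kind which exceeds $2$ is at least $2+1/42$. Hence it is at most $2$ if $|\Omega|>252\,n_\kappa|\Sigma|$. If some $\nu'_w$ equals $7$, then either at most two of the $\nu'_w$ exceed $1$, or those which do are $2,2,7$. In all cases $\sum(1-1/\nu_w)\leq2$, so $L^H$ has genus at most $1$.

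If also $|\Omega|>60\beta$, then $|W/H|>60$. In genus $0$ this group is then cyclic or dihedral, and acts by affine maps on the multiplicative group. Again $H$ has the required properties.

*Step 4: the model.* Let $Y$ be the finite group of translations in the image of $W_x$. If $Y=0$, or if all linear parts are $\pm1$, then $Y$ is normal in the image of $W$. Otherwise $\mathbb G$ is elliptic and some element of $\mathcal S$ has a linear part $\rho$ of order $3$, $4$ or $6$. The ring $\mathbb Z+\mathbb Z\rho$ contains all automorphisms of $\mathbb G$, so $Y+\rho Y$ is normal. By (2.1), it contains $Y$ with index at most $D$.

Divide $\mathbb G$ by the normal closure of $Y$ and enlarge $H$ accordingly. The $H$-orbits now have size at most $\beta D$. The image of $W_x$ contains no translation other than the identity, so its order is at most $m_0$.

By Lüroth's theorem, $L^{HW_x}$ has a generator $\varphi(x)=\psi(z)$, where $z$ is the generic point of $\mathbb G$. We have $\deg\varphi\leq\beta D$ and $\deg\psi\leq m_0$. The image $\mathcal A$ of $\mathcal S$ has at most $Dm_0$ elements. Applying the elements of $\mathcal S$ to $\varphi(x)=\psi(z)$ gives (1.4) at generic points, and hence everywhere by specialization. We may take $B=252\,n_\kappa|\Sigma|+60\beta Dm_0$. ∎

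### 2.3 Closed walks and their heights

From now on $\ell=2j$ is even. Constants in $O(\cdot)$ depend only on $T$ and $k_0$, and are computable.

We use the following standard height, see [18]. Write $k_0$ as a finite extension of $\mathbb Q(t_1,\dots,t_e)$. Each irreducible element $\pi$ of $\mathbb Z[t_1,\dots,t_e]$, up to sign, defines the absolute value $\mathrm M(\pi)^{-\mathrm{ord}_\pi}$, where $\mathrm M$ is the Mahler measure. Almost every point of the unit torus defines an archimedean absolute value by evaluation. Give the first family the counting measure and the second the Haar probability measure. The product formula holds because $\mathrm M$ is multiplicative.

Extending these absolute values to finite extensions, with the usual weights, defines

$$h(\alpha)=\int\log^+|\alpha|_v\,dv\qquad(\alpha\in k).$$

It satisfies $h(1/\alpha)=h(\alpha)$ and the usual inequalities. For a number field it is the Weil height.

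A *regular walk* is a sequence $\gamma=(p_0,\dots,p_i)$ of points outside $\Sigma$ in which consecutive points are neighbors. Each step from $p$ to $p'$ defines a *branch*: the invertible power series $u$ at $p$ with $u(p)=p'$ and $T(x,u(x))=0$. Let $u_\gamma$ be the composite of the branches along $\gamma$.

Call a closed regular walk *trivial* if $u_\gamma$ is the identity. Let $\mathcal C$ be the set of non-trivial closed regular walks of length $\ell$. For $\gamma\in\mathcal C$ with starting point $p_\gamma$, write

$$u_\gamma(p_\gamma+s)-(p_\gamma+s)=A_\gamma s^{\mu_\gamma}+\cdots,\qquad A_\gamma\neq0,\quad\mu_\gamma\geq1.$$

**Lemma 2.3.** *At most $q_\ell D^\ell$ trivial closed walks of length $\ell$ start at any given point. Moreover*

$$\sum_{\gamma\in\mathcal C}\mu_\gamma\leq2D^\ell,\qquad\sum_{\gamma\in\mathcal C}h(p_\gamma)=O(\ell D^\ell).$$

*Proof.* Put $T_1=T$ and $T_{i+1}(x,x')=\mathrm{Res}_z(T_i(x,z),T(z,x'))$. The polynomial $T_\ell$ has degree at most $D^\ell$ in each variable. For transcendental $x$, its roots in $x'$ are the endpoints of the $D^\ell$ walks of length $\ell$ from $x$, with multiplicity. So $x'-x$ divides $T_\ell$ exactly $m=q_\ell D^\ell$ times. Let $\Phi(x)\neq0$ be the value of $T_\ell/(x'-x)^m$ at $x'=x$. Its degree is at most $2D^\ell$.

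Distinct regular walks $\gamma$ from $p$ lift to distinct walks from $p+s\in k[[s]]$, with endpoints $u_\gamma(p+s)$. This proves the first assertion. It also shows that the monic polynomial

$$(x'-p-s)^m\prod_{\gamma\in\mathcal C,\ p_\gamma=p}\big(x'-u_\gamma(p+s)\big)$$

divides $T_\ell(p+s,x')$ in $k[[s]][x']$. Hence $\sum_{p_\gamma=p}\mu_\gamma\leq\mathrm{ord}_p\Phi$, which gives the bound on the multiplicities.

Let $\|\cdot\|_v$ be the Gauss norm, or the maximum on the unit torus if $v$ is archimedean. The Sylvester determinant, with Hadamard's inequality in the archimedean case, gives $\|T_{i+1}\|_v\leq\|T_i\|_v^D\,\|T\|_v^{D^i}$. Thus $\log\|T_\ell\|_v\leq\ell D^{\ell-1}\log\|T\|_v$.

The polynomial $\Phi$ is the restriction of $\partial_{x'}^mT_\ell/m!$ to the diagonal. So it satisfies the same bound, with an extra $O(D^\ell)$ at archimedean $v$. Finally, the sum of the heights of its roots is at most $\int\log\|\Phi\|_v\,dv$. ∎

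Given an embedding $k\subset\mathbb C$ and a point $p\notin\Sigma$, let $d(p)$ be the distance from $p$ to $\Sigma\cap\mathbb C$. Put

$$\chi(p)=\log^+|p|+\log^+\frac1{d(p)}+\max_u\big|\log|u'(p)|\big|,$$

where $u$ runs over the $D$ branches at $p$.

**Lemma 2.4.** *For each $\ell$ there is an embedding $k\subset\mathbb C$ for which*

$$\sum_{\gamma\in\mathcal C}\chi(p_\gamma)=O(\ell D^\ell),\qquad\sum_{\gamma\in\mathcal C,\ \mu_\gamma\leq\ell^{10}}\log^+\frac1{|A_\gamma|}=O(\ell^{12}D^\ell). \tag{2.2}$$

*Proof.* The set $\mathcal C$ is stable under $\mathrm{Gal}(k/k_0)$. So both sums depend only on the restriction of the embedding to $k_0$. Their means over the archimedean places are bounded by the corresponding sums of heights. By Markov's inequality, it suffices to bound these sums of heights.

The numbers $p$, $p-\sigma$ for finite $\sigma\in\Sigma$, and $u'(p)$ all have height $O(h(p)+1)$. With Lemma 2.3, this settles the first sum.

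For the second, apply the implicit function theorem with majorants. It bounds the coefficient of $s^i$ in $u(p+s)-u(p)$ by $R_v^i$, where $R_v\geq1$ and $\int\log R_v\,dv=O(h(p)+1)$. When two series are composed, these numbers $R_v$ multiply, with an extra factor $2$ at archimedean $v$. Hence

$$h(A_\gamma)=O\Big(\mu_\gamma\sum_{i<\ell}\big(h(p_i)+1\big)\Big).$$

The set $\mathcal C$ is stable under cyclic shifts, so Lemma 2.3 bounds the sum of $h(p_i)$ over $\mathcal C$ for each $i$. The result follows. ∎

We also need a distortion bound which does not depend on the embedding. A branch $u$ at $p$ is holomorphic on the disc $|z-p|<d(p)$, and $u'$ has no zero there. By Bézout's theorem, $u'$ is constant or takes each value at most $2D^2$ times. So the image of $\log u'$ contains no disc of radius greater than $2\pi D^2$. Bloch's theorem now gives

$$u'(z)=u'(p)\Big(1+O\Big(\frac{|z-p|}{d(p)}\Big)\Big)\qquad\text{for }|z-p|\leq d(p)/2. \tag{2.3}$$

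### 2.4 Nearly invariant sets

**Proposition 2.5.** *One can compute from $T$ an integer $\ell_0$ with the following property. If $\ell\geq\ell_0$ is even, $N\geq\ell^{100}$ and $q_\ell\leq N^{-2}$, then every set $P\subset\mathbb P^1(k)$ of $N$ points satisfies $|\partial P|>N/\ell^{40}$.*

*Proof.* Suppose that $|\partial P|\leq N/\ell^{40}$. Fix the embedding of Lemma 2.4, and put

$$M=\ell^{22},\qquad\varepsilon=\ell^{-33}.$$

For $p\in P\cap\mathbb C$, order the other points of $P\cap\mathbb C$ by their distance to $p$, breaking ties arbitrarily. Let $r_m(p)$ be the distance to the $m$-th one, and let $U(p)$ be the set of the first $M$. Below, $m$ is always $1$ or $M$.

For $X\subset P\setminus\Sigma$, say that $p$ *survives in* $X$ if at least $D^j/2$ walks of length $j=\ell/2$ start at $p$ and stay in $X$. At most $D(|\partial P|+|P\setminus X|)$ edges leave $X$, and at most $D^i$ walks of length $i$ in $X$ end at a given point. Counting walks by their first exit shows that

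$$\text{all but }O\big(\ell(|\partial P|+|P\setminus X|)\big)\text{ points of }X\text{ survive in }X. \tag{2.4}$$

*Step 1: most points are crowded.* Two walks of length $j$ from $p$ with the same endpoint form a closed walk of length $\ell$. If $p$ survives in $P\setminus\Sigma$, the Cauchy–Schwarz inequality gives at least $D^\ell/(4N)$ closed walks at $p$. At most $D^\ell/N^2$ of them are trivial. By (2.2), the sum of $\chi(p)$ over these points is $O(\ell N)$. Therefore

$$\chi(p)\leq\ell^4 \tag{2.5}$$

for all but $O(N/\ell^3)$ points of $P$.

Sort the points satisfying (2.5) into cells, according to a nearest point $\sigma\in\Sigma$ and to the position of $\log(p-\sigma)$ in a grid of mesh $\varepsilon/10$. Since $e^{-\ell^4}\leq d(p)\leq|p|\leq e^{\ell^4}$, there are $O(\ell^4\varepsilon^{-2})$ cells. Those with at most $M$ points contain $O(\ell^{92})$ points altogether. In the others,

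$$r_M(p)\leq\varepsilon\,d(p). \tag{2.6}$$

A given point $z$ belongs to at most $7M$ of the sets $U(p)$. Indeed, consider $M+1$ points in a sector of angle less than $\pi/3$ with vertex $z$. The one farthest from $z$ is strictly closer to the other $M$ than to $z$.

Let $X_1$ be the set of points of $P\setminus\Sigma$ which satisfy (2.5), (2.6) and $U(p)\cap\partial P=\emptyset$. We have shown that $|P\setminus X_1|=O(N/\ell^3)$.

If $p\sim p'$ are in $X_1$, the branch $u$ from $p$ to $p'$ maps $U(p)$ injectively into $P$. Using (2.3) for $u$ and for its inverse, we get

$$r_m(p')=|u'(p)|\,r_m(p)\,(1+O(\varepsilon)). \tag{2.7}$$

*Step 2: only a few scales occur.* Let $b(p)$ be the size of the ball of radius $j$ around $p$ in the graph $X_1$. If $p$ survives in $X_1$, at least $D^\ell/(4b(p))$ closed walks start at $p$. By Lemma 2.3, at most $3D^\ell$ closed regular walks of length $\ell$ start in $P$. So the sum of $1/b(p)$ over the survivors is at most $12$. With (2.4), this shows that

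$$X_2=\{p\in X_1:\ b(p)\geq N/\ell^2\}$$

misses only $O(N/\ell^2)$ points of $P$.

A maximal disjoint family of these balls with centers in $X_2$ has at most $\ell^2$ members. Every point of $X_2$ is joined to one of their centers by at most $\ell$ steps in $X_1$. By (2.5) and (2.7), each step changes $\log r_m$ by $O(\ell^4)$. Hence the values of $\log r_m$ on $X_2$ lie in $O(\ell^7)$ intervals of length $1$.

Let $\Delta_m(p)$ be the closed disc with center $p$ and radius $3r_m(p)$. A set of diameter less than $r$ contains at most $m$ points with $r_m\geq r$. Applying this to each of the intervals, we see that any point of the plane lies in $O(m\ell^7)$ of the discs $\Delta_m(p)$ with $p\in X_2$. After removing $O(N/\ell^2)$ more points, we obtain a set $X_3\subset X_2$ on which

$$|P\cap\Delta_1(p)|\leq\ell^9,\qquad|P\cap\Delta_M(p)|\leq\ell^{31},\qquad\Delta_M(p)\cap\partial P=\emptyset. \tag{2.8}$$

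By (2.4), at least $N/2$ points survive in $X_3$ when $\ell$ is large.

*Step 3: many closed walks fix two points.* For $p\in X_3$, put $R(p)=\max(10r_M(p),e^{-3\ell^5})$. Let $\gamma$ be a walk in $X_3$ from $p$ to $p'$, of length $i\leq\ell$. We claim that $u_\gamma$ is holomorphic on $|z-p|\leq R(p)$ and satisfies there

$$u_\gamma'(z)=u_\gamma'(p)(1+O(i\varepsilon)). \tag{2.9}$$

This follows by induction on $i$ from (2.3), because the image of the disc stays within $20\varepsilon\,d(p')$ of $p'$. If $R(p)=10r_M(p)$, that inclusion comes from (2.6) and (2.7). If $R(p)=e^{-3\ell^5}$, it comes from (2.5).

The same induction, with (2.7) and (2.8), shows that $u_\gamma$ maps the points of $P$ within $2r_m(p)$ of $p$ into $P\cap\Delta_m(p')$.

Let $p$ survive in $X_3$, and let $p^*$ be the first point of $U(p)$. The walks of length $j$ from $p$ in $X_3$ send the pair $(p,p^*)$ to at most $N\ell^9$ different pairs. Take two walks with the same image, and follow the first by the reverse of the second. The resulting closed walk $\gamma$ satisfies $u_\gamma(p^*)=p^*$. Call such a closed walk *rigid*. By the Cauchy–Schwarz inequality, the total number of rigid walks is at least

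$$\frac N2\cdot\frac{D^\ell}{4N\ell^9}=\frac{D^\ell}{8\ell^9}. \tag{2.10}$$

*Step 4: a rigid walk fixes many points.* Let $\gamma$ be rigid and start at $p$. The mean of $u'_\gamma$ on the segment $[p,p^*]$ is $1$. So (2.9) gives $u'_\gamma=1+O(\ell^{-32})$ on the whole disc of radius $R(p)$.

Take $z_0\in U(p)$ and put $z_{i+1}=u_\gamma(z_i)$. For $i\leq\ell^{31}$, the points $z_i$ stay in $P$ and within $2r_M(p)$ of $p$, and

$$z_{i+1}-z_i=(z_1-z_0)(1+O(1/\ell)).$$

By (2.8), two of these points coincide. A sum of consecutive differences therefore vanishes, which forces $z_1=z_0$. Thus $u_\gamma$ fixes all $M$ points of $U(p)$.

Suppose that $\gamma$ is non-trivial and that $\mu_\gamma\leq\ell^{10}$. We have $|u_\gamma(z)-z|\leq R(p)$ on the disc, so Jensen's formula gives

$$|A_\gamma|\leq R(p)^{1-\mu_\gamma}\,10^{-M}\leq e^{3\ell^{15}}10^{-M}\leq e^{-M}.$$

*Step 5: the contradiction.* By (2.2), the number of rigid walks of this last kind is $O(\ell^{12}D^\ell/M)=O(D^\ell/\ell^{10})$. By Lemma 2.3, at most $2D^\ell/\ell^{10}$ walks of $\mathcal C$ have $\mu_\gamma>\ell^{10}$. At most $Nq_\ell D^\ell\leq D^\ell/N$ rigid walks are trivial. So there are $O(D^\ell/\ell^{10})$ rigid walks in all. This contradicts (2.10) once $\ell$ exceeds a computable bound. ∎

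### 2.5 End of the proof

We may assume that $\eta\leq1$. Let $N=|P|$ be large, and let $\ell$ be the largest even integer not exceeding $N^{\eta/100}$.

Suppose that $q_\ell>N^{-2}$, and put $n=\lfloor(\ell/(8D^2\log N))^{1/2}\rfloor$. For large $N$ we have $n\geq N^{\eta/300}$, and Lemma A.4 gives

$$V(n)\leq2N^2\leq n^{700/\eta}.$$

As soon as $n\geq n_0(700/\eta)$, Proposition 2.2 produces an affine model, contrary to the hypothesis.

So $q_\ell\leq N^{-2}$, and Proposition 2.5 gives $|\partial P|>N/\ell^{40}\geq N^{1-\eta}$. This proves Part (I). For $\eta=1/2$, the threshold for $N$ is computable from $T$ and the absolute constant $n_0(1400)$. ∎

## 3. Proof of Part (II) of Theorem 1.5

Let $T$ be given by (1.3). We use quantifier elimination over $k$ and the following standard fact.

(∗) *Given $\tau,z_0\in\mathbb G(k)$, one can decide whether $\tau$ has finite order. If it does not, one can bound the integer $n$, if any, for which $n\tau=z_0$.*

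This is clear for the additive group. Over a number field, the other cases follow from the Weil and Néron–Tate heights. In general, search in parallel for the order of $\tau$ and for a specialization to a number field under which $\tau$ has infinite order. One search succeeds, by Néron's specialization theorem.

### 3.1 The three cases

Compute the integer $B$ of Proposition 2.2. Test whether $|\Omega|\leq B$, by exploring $\Omega$. If not, test whether $T$ has an affine model of complexity at most $B$, and find one if it does. This is a first-order question over $k$, once elliptic curves are put in Weierstrass form.

If there is a model, let $\Lambda$ be the group generated by $\mathcal A$. Its translations form a subgroup of finite index, with computable generators. By (∗), we can decide whether $\Lambda$ is finite, and otherwise find in it a translation of infinite order. By (1.4), $\Lambda$ is finite exactly when $\Omega$ is.

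If both tests fail, Proposition 2.2 shows that $V(n)>n^A$ for all $A$ and all $n\geq n_0(A)$. Then $\Omega$ is infinite. Also $T$ has no affine model at all, since a model gives polynomial growth.

So we know whether $\Omega$ is finite, infinite with an affine model, or infinite without one.

If $\Omega$ is finite, let $I$ be a non-constant coefficient of $\prod_{\omega\in\Omega}(X-\omega)$. An automorphism of $\overline{k(x)}$ which fixes $k(x)$ or $k(y)$ preserves $\Omega$, so $I\in k(x)\cap k(y)$. By the usual proof of Lüroth's theorem, $I$ generates $L^W$, which contains $k(x)\cap k(y)$. Thus $k(x)\cap k(y)=k(I)$. Equation (1.1) is then a finite linear system over $k(I)$, and we are done.

From now on $\Omega$ is infinite. An element of $k(x)\cap k(y)$ takes one value on $\Omega$, so $k(x)\cap k(y)=k$.

### 3.2 Location of the poles

**Proposition 3.1.** *For every finite set $E\subset\mathbb P^1(k)$, there is a largest finite set $P_E$ with $\partial P_E\subset E$, and it can be computed.*

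*Proof.* The finite sets $P$ with $\partial P\subset E$ are stable under unions. So it suffices to compute a bound on their size. Quantifier elimination then finds the largest one.

If there is no affine model, Section 2.5 with $\eta=1/2$ shows that either $|P|$ is below a computable threshold or $|P|\leq|E|^2$.

If there is one, put $\widehat P=\psi^{-1}(\varphi(P))$ and $\widehat E=\psi^{-1}(\varphi(E))$. By (1.4), every element of $\mathcal A$ maps $\widehat P\setminus\widehat E$ into $\widehat P$. Take a translation $\tau\in\Lambda$ of infinite order, and write it as a word of length $n$ in $\mathcal A$. Let $E'$ be the set of images of $\widehat E$ under words of length at most $n$.

If $z\in\widehat P\cap\mathbb G$ and $z\notin E'$, then $z\pm\tau\in\widehat P$. Since $\widehat P$ is finite, each of its points in $\mathbb G$ lies on a progression $z_0,z_0+\tau,\dots,z_0+J\tau$ with both ends in $E'$. By (∗) we can bound $J$, and hence $|\widehat P|$ and $|P|$. ∎

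Call a point of $\mathscr K$ *exceptional* if its fiber under $y$ contains a zero or pole of $a$ or $b$, or a pole of $c$. Let $E$ be the set of $x$-coordinates of the exceptional points.

Let $(f,g)$ solve (1.1), and let $p\notin E$ be a pole of $f$. If $x(z)=p$, then $y(z)$ is a pole of $g$. So $x(z')$ is a pole of $f$ whenever $y(z')=y(z)$. The set of poles of $f$ thus has its boundary in $E$, and is contained in $P_E$.

### 3.3 Orders of the poles

Fix $p\in P_E$, and suppose that $f$ has a pole of order $n\geq1$ at $p$. Let $s=x-p$, or $s=1/x$ if $p=\infty$. Embed $\overline{k(x)}$ in the field of Puiseux series in $s$. This defines a place $v$ of $L$.

Eliminating $g$ from (1.1) along a path from $x$ to $\omega\in\Omega$ gives

$$f(\omega)=\alpha_\omega f(x)+\beta_\omega,\qquad\alpha_\omega\neq0, \tag{3.1}$$

where $\alpha_\omega,\beta_\omega$ are computable series which do not depend on $f$. If $\omega$ has center $p$, write $s(\omega)=\lambda_\omega s^{e_\omega}+\cdots$ with $\lambda_\omega\neq0$.

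**Lemma 3.2.** *Some vertex $\omega$ has one of the following properties:*

1. *its center is outside $P_E$;*
2. *its center is $p$ and $e_\omega\neq1$;*
3. *its center is $p$, $e_\omega=1$, and $\lambda_\omega$ is not a root of unity;*
4. *$s(\omega)=s+\xi s^{1+\rho}+\cdots$ with $\xi\neq0$ and $\rho>0$.*

*Proof.* Suppose that 1, 2 and 3 never occur. By Lemma 2.1, $Z_v$ has finitely many orbits on $\Omega$. So every vertex is within a bounded distance $r$ of $Z_vx$. It follows that $Z_vx$ is infinite, and that $Z_v$ is generated by its elements which move $x$ by at most $2r+1$.

The map $\gamma\mapsto\lambda_{\gamma x}=v(\gamma s/s)$ is a homomorphism from $Z_v$ to $k^*$. Its image is generated by finitely many roots of unity, so it is finite. Hence $\lambda_\omega=1$ for infinitely many $\omega\in Z_vx$. Each of them other than $x$ has property 4. ∎

The algorithm searches $\Omega$ for such a vertex, and then bounds $n$ as follows.

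In case 1, $f(\omega)$ has non-negative valuation, so (3.1) bounds $n$. In the other cases, divide (3.1) by $f(x)$. The term $\beta_\omega/f(x)$ has valuation $n+\mathrm{val}\,\beta_\omega$. So either $n$ is below a computable bound, or this term does not affect the following comparisons.

- In case 2, valuations give $n(1-e_\omega)=\mathrm{val}\,\alpha_\omega$.
- In case 3, $\lambda_\omega^{-n}$ is the constant term of $\alpha_\omega$, and (∗) bounds $n$.
- In case 4, $f(\omega)/f(x)=1-n\xi s^\rho+\cdots$, so $-n\xi$ is the coefficient of $s^\rho$ in $\alpha_\omega$.

We have now confined $f$ to a known vector space of finite dimension over $k$. The remaining condition, $(c-af)/b\in k(y)$, is a linear system. This completes the proof of Theorem 1.5. ∎

## 4. Proof of Corollary 1.6

Call a pair $(f,g)$ of rational functions *admissible with value $\theta$* if neither has a pole in the closed unit disc, $f(0)=g(0)=\theta$, and $af+bg=\theta c$ on $\mathscr K$.

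For such a pair, $Q=(af+bg-\theta c)/K$ is a polynomial divided by the denominators of $f$ and $g$. So its coefficients are summable. Since $a(x,0)=K(x,0)\neq0$ and $b(x,0)=c(x,0)$, we have $Q(x,0)=f$. Likewise $Q(0,y)=g$. Hence $Q$ satisfies (1.2).

A non-zero summable invariant measure of an irreducible chain, even a complex one, is a multiple of the stationary law. In particular it does not vanish at the origin. So the only admissible pair with value $0$ is $(0,0)$. Also, a rational stationary law exists exactly when there is an admissible pair with value $1$. For fixed degrees this is a semi-algebraic condition, so we may look for the pair over $k=\overline{\mathbb Q}$.

Compute the solutions of (1.1). If they form a finite-dimensional space over $k$, admissibility reduces to finitely many linear conditions.

Otherwise they are the pairs $(f_0,g_0)+F(I)\,(f_1,g_1)$, where $k(x)\cap k(y)=k(I)$ and $F$ is any rational function. We claim that $I$ takes every value on $\{|x|\leq1\}$ or on $\{|y|\leq1\}$. If not, we may assume that it omits $\infty$. Then a polynomial $F\neq0$ with suitable zeros gives a non-zero admissible pair $F(I)(f_1,g_1)$ with value $0$, which is impossible.

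For an admissible pair, every pole of $F$ must therefore be compensated by a zero of $f_1$ or $g_1$, or by a pole of $f_0$ or $g_0$. This confines $F$ to a computable space of finite dimension, and we conclude by linear algebra again. ∎

## 5. Further remarks

- Part (I) needs both hypotheses. If $T$ has an affine model whose translations have rank $r\geq1$, the images of large balls in a general $\Lambda$-orbit give sets with $|\partial P|=O(|P|^{1-1/r})$.
- If $q_\ell$ decays exponentially, Proposition 2.5 gives the stronger bound $|\partial P|\geq C|P|/(\log|P|)^{40}$ for large $P$, with $C>0$.
- The proof uses characteristic $0$ in an essential way. In characteristic $p>2$, the supersingular invariants form a set of about $p/12$ points with no boundary for the modular correspondence of level $2$.
- The constant $n_0(1400)$ is the only ingredient which the proof does not compute. It is not needed for a kernel for which an explicit estimate $q_\ell\leq C\ell^{-201}$ is known. We make no claim of efficiency.
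- Decoupling is covered for all steps. However, with backward jumps larger than $1$, the equation for $Q$ itself contains several unknown functions of each variable. Such equations are not treated here.

## Appendix A. About vertex-transitive graphs

Let $\Omega$ be a connected $D$-regular graph, finite or infinite, and let $W$ be a transitive group of automorphisms. For a set $X$ of vertices, let $X^+$ be the set of vertices outside $X$ with a neighbor in $X$.

**Theorem A.1** (Tessera and Tointon [23], after Trofimov [24]). *For every $A$ there is an integer $n_0(A)$ with the following property. If $V(n)\leq n^A$ for some $n\geq n_0(A)$, then $\Omega$ has a $W$-invariant partition into finite blocks on which $W$ induces a virtually nilpotent group with finite stabilizers.*

**Theorem A.2.** *Let $X$ be finite and non-empty, with $|X|\leq|\Omega|/2$ and $|X^+|=i$.*

(a) (Babai and Szegedy [3].) *We have $|X|\leq i\,(\operatorname{diam}\Omega+1)$.*

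(b) (DeVos and Mohar [11].) *Suppose that $X\cup X^+$ is connected and that $\operatorname{diam}\Omega\geq31(i+1)^2$. Then either $|X|\leq2i^3+i^2$, or $\Omega$ has a partition into blocks of size at most $i/2$, arranged in a cycle or a two-way infinite path, such that all automorphisms preserve the partition and its arrangement.*

For $\kappa\geq1$, put $n_\kappa=32(\kappa+1)^3$. Call $\tau\in W$ *thin* if it moves finitely many vertices, fixes more than $n_\kappa$ vertices, and at most $\kappa$ of its fixed vertices have a moved neighbor.

**Lemma A.3.** *Suppose that $W$ is unimodular, that is, $|W_\omega\omega'|=|W_{\omega'}\omega|$ for all vertices $\omega,\omega'$. Then the group generated by the thin elements has orbits of size at most $4Dn_\kappa^2$.*

*Proof.* Write $n=n_\kappa$. Suppose first that $\Omega$ has a partition as in Theorem A.2(b), with blocks of size at most $\kappa/2$. A thin element preserves at least three blocks, hence all of them, and we are done.

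Otherwise, Theorem A.2 shows that every finite $X$ with $|X|\leq|\Omega|/2$ and $|X^+|\leq\kappa$ has at most $31(\kappa+1)^3$ elements. Here we use (a) if $\operatorname{diam}\Omega<31(\kappa+1)^2$, and otherwise (b) on each component of $X\cup X^+$.

For a thin element, consider the set of moved vertices and the set of fixed vertices with no moved neighbor. The bound applies to the smaller of the two, and the second is too large for it. So a thin element moves at most $n$ vertices.

The rest of the proof is in the spirit of Babai's distinguishing sets [2]. Form an auxiliary $W$-invariant graph by joining $\omega$ to $\tau\omega$ for every thin $\tau$. If $\omega_0,\dots,\omega_r$ is a geodesic in it and $\tau\omega_0=\omega_1$, then $\tau$ moves every $\omega_i$, because the distances from $\omega_i$ to $\omega_0$ and $\omega_1$ differ. So $r<n$. Each vertex $\omega'$ in the orbit of $\omega$ can therefore be written $\tau_{\omega'}\omega$, where $\tau_{\omega'}$ moves at most $n^2$ vertices.

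We may assume that $|\Omega|\geq2n^2$. Then there is a set $Y$ of $2n^2$ vertices $z$ with $|W_\omega z|\leq2Dn^2$. This is clear if all $W_\omega$-orbits have fewer than $2n^2$ elements. If not, some orbit with at least $2n^2$ elements is adjacent to one with fewer. It has at most $2Dn^2$ elements, and we choose $Y$ inside it.

Take any finite set of vertices $\omega'$ in the orbit of $\omega$. By averaging, some $z\in Y$ is fixed by at least half of the elements $\tau_{\omega'}$. The set therefore has at most $2|W_z\omega|=2|W_\omega z|\leq4Dn^2$ elements. ∎

The last lemma is a simple form of the spectral embedding argument of [21].

**Lemma A.4.** *Suppose that every vertex has a loop and that $\ell=2j$. If $4D^2n^2\log(1/q_\ell)\leq\ell$, then $V(n)\leq2/q_\ell$.*

*Proof.* Let $\Pi$ be the transition operator, and put $e_\omega=\Pi^j\delta_\omega$. Then $\langle e_\omega,e_{\omega'}\rangle=\Pi^\ell(\omega,\omega')$. Jensen's inequality for the spectral measure gives $q_{\ell+2}\geq q_\ell^{1+1/j}$. Hence

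$$\sum_{\omega'}\Pi^2(\omega,\omega')\,\|e_\omega-e_{\omega'}\|^2=2(q_\ell-q_{\ell+2})\leq\frac{4q_\ell\log(1/q_\ell)}{\ell}.$$

Neighbors satisfy $\Pi^2(\omega,\omega')\geq D^{-2}$. By the triangle inequality, $\|e_\omega-e_{\omega'}\|^2\leq q_\ell$ whenever $\omega'$ is within distance $n$ of $\omega$. Thus $\Pi^\ell(\omega,\omega')\geq q_\ell/2$ on a ball of radius $n$. These numbers have sum at most $1$. ∎
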